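\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\bb}{\mathbf b}

\title{Optimal local resilience for powers of almost spanning cycles in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'osa and Seymour conjectured that minimum degree $kn/(k+1)$ forces the $k$-th power of a Hamilton cycle, and Koml\'os, S\'ark\"ozy and Szemer\'edi proved this for large $n$. We prove the random analogue in a form that is optimal up to constant factors. For all $k\ge2$ and $\nu>0$ there is a $C$ such that for $p\ge Cn^{-1/k}$ a.a.s.\ every spanning subgraph of $G_{n,p}$ with minimum degree at least $(k/(k+1)+\nu)np$ contains the $k$-th power of a cycle on at least $n-Cp^{-2}$ vertices. None of the three parameters can be improved: (1) below $n^{-1/k}$ there is no power of a long cycle at all, (2) an adversary can keep $\Omega(p^{-2})$ vertices out of all triangles, and (3) the constant $k/(k+1)$ is needed already in the complete graph.
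\end{abstract}

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ makes a graph on $n\ge3$ vertices Hamiltonian. The $k$-th power of a path or cycle, a \emph{$k$-path} or \emph{$k$-cycle} for short, arises by joining all vertices at distance at most $k$. P\'osa (for $k=2$) and Seymour conjectured the corresponding statement for $k$-cycles. For large graphs it was proved in~\cite{KSS}.

\begin{theorem}[Koml\'os, S\'ark\"ozy, Szemer\'edi]\label{kss}
For every $k$ and all sufficiently large $n$, every graph on $n$ vertices with minimum degree at least $kn/(k+1)$ contains a spanning $k$-cycle.
\end{theorem}

Local resilience, as studied by Sudakov and Vu~\cite{SV}, asks what remains of such a theorem when the complete host graph is replaced by $G_{n,p}$. For Dirac's theorem the answer was given by Lee and Sudakov~\cite{LS}: once $p\gg\log n/n$, a.a.s.\ every spanning subgraph with minimum degree $(1/2+o(1))np$ is Hamiltonian.

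For $k\ge2$ there are three obstructions. If $np^k\le1/2$, then by the first moment method $G_{n,p}$ a.a.s.\ contains no $k$-cycle of length at least $\log n$. Next, by deleting the edges inside neighbourhoods one can keep $\Omega(p^{-2})$ vertices out of all triangles, while every vertex loses only a small fraction of its edges~\cite{HLS,BLS}. Finally, deleting all edges inside a set of slightly more than $n/(k+1)$ vertices shows that the constant $k/(k+1)$ cannot be lowered.

Earlier results fall short of these bounds in the density or in the number of uncovered vertices. Noever and Steger~\cite{NS} found a $2$-cycle on $(1-o(1))n$ vertices for $p\ge n^{-1/2+\gamma}$. They noted that $\Theta(p^{-2})$ uncovered vertices is the best one can hope for, and asked about higher powers. \v{S}kori\'c, Steger and Truji\'c~\cite{SST} obtained a $k$-cycle on $(1-\eps)n$ vertices for $p\ge C(\log n/n)^{1/k}$. The sparse bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller and Taraz~\cite{ABET} leaves only $O(p^{-2})$ vertices uncovered, but needs $p\ge C(\log n/n)^{1/(2k)}$. For $k=2$ and $p\ge Cn^{-1/2}\log^3n$, Fischer, \v{S}kori\'c, Steger and Truji\'c~\cite{FSST} found a spanning $2$-cycle under additional assumptions on the triangles of the subgraph. We show that the three obstructions are the only ones.

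\begin{theorem}\label{main}
For every $k\ge2$ and $\nu>0$ there is a $C$ such that for $p\ge Cn^{-1/k}$ a.a.s.\ every spanning subgraph of $G_{n,p}$ with minimum degree at least $(\frac{k}{k+1}+\nu)np$ contains a $k$-cycle on at least $n-Cp^{-2}$ vertices.
\end{theorem}

At $p=Cn^{-1/k}$ a $k$-path typically has only a constant number of continuations. We nevertheless grow long paths by expanding sets of cliques, in the spirit of~\cite{NS,SST}, together with a halving argument familiar from connecting lemmas (see e.g.~\cite{Mon}). The new point here is to keep the paths from intersecting themselves without losing a logarithm. Passing uncovered vertices on to the next part of the graph, as Nenadov and \v{S}kori\'c~\cite{NSk} did for tilings, then leaves $O(p^{-k})$ vertices. This settles $k=2$.

For $k\ge3$ we also use the container theorems of Campos and Samotij~\cite{CS} and a recent theorem of Campos and Cheng~\cite{CC}. From Campos, Morris, Morris and Riordan~\cite{CMMR} we take the idea of dealing with local obstructions in a first sample and applying~\cite{CC} to the edges that are still missing. That theorem loses a polylogarithmic factor in $p$. We recover it by covering almost all vertices with random paths from the sample, so that the loss is incurred only on the few edges between these paths. The last vertices are inserted as in the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We make no attempt to optimise $C$.

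\section{Proof}

We fix $k\ge2$ and write $\mu=k/(k+1)$ and $\Gamma=G_{n,p}$, with vertex set $V$. A \emph{clique} is an ordered $k$-tuple of pairwise adjacent vertices, and $\bar x$ is the reverse of $x$. The \emph{ends} of a $k$-path are the cliques formed by its first $k$ and its last $k$ vertices. Counting the earlier neighbours of each vertex gives:
\begin{equation}\label{edges}
\text{a subgraph of a $k$-path with $v\ge3$ vertices has at most $kv-3k+3$ edges.}
\end{equation}
By $e_H(A,B)$ we denote the number of pairs in $A\times B$ that are adjacent in $H$. Between constants, $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

For $p\ge n^{-1/(3k)}$, Theorem~\ref{main} follows from the theorem of~\cite{ABET} mentioned above, applied to a $k$-cycle of length divisible by $k+1$ together with $\Theta(p^{-2})$ isolated vertices. From now on all edge probabilities therefore lie in $[n^{-1/k},n^{-1/(3k)}]$. By Chernoff's inequality we may assume the following.
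\begin{itemize}
\item[(R1)] If $|A|,|B|\ge p^{-1}\log^2n$, then $e_\Gamma(A,B)=(1+o(1))p|A||B|$. In particular, all but $2p^{-1}\log^2n$ vertices have between $p|A|/2$ and $2p|A|$ neighbours in $A$.
\item[(R2)] Any $j<k$ vertices have $(1+o(1))np^j$ common neighbours.
\end{itemize}

Let $G\subseteq\Gamma$. A set $U$ is \emph{$\nu$-good} if $e_G(A,U)\ge(\mu+\nu)p|A||U|$ whenever $|A|\ge p^{-1}\log^2n$. By (R1), a $\nu$-good set of size at least $p^{-2}$ stays $\nu/2$-good when at most $\nu|U|/5$ vertices are added or removed. A set $W$ is an \emph{$\eta$-port} if any $j<k$ vertices have at most $p^j|W|/\eta$ common $\Gamma$-neighbours in $W$. We put $\kappa(W)=|W|^kp^{\binom k2}$.

A clique $x$ \emph{reaches} $y$ \emph{through $U$} if $G$ contains a $k$-path that begins with $y$, ends with $x$ and otherwise lies in $U$. So our paths grow at the front. When we say that $t$ paths \emph{can be picked} with some property, we mean that there is a rule which in each of $t$ rounds offers a nonempty family of paths disjoint from those picked before, and that every offered family has the property, whatever was picked earlier.

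Our first lemma is proved in Section~\ref{sec:long}.

\begin{lemma}\label{long}
For every $\nu>0$ there is a $\xi_0(\nu)>0$ such that for all $\eta,\xi>0$ there is a $K$ for which a.a.s.\ the following holds for every $G\subseteq\Gamma$ and every $\nu$-good set $U$ with $K\le|U|p^k\le\log n$.
\begin{itemize}
\item[(a)] $G[U]$ contains at least $\xi_0\kappa(U)$ cliques.
\item[(b)] Let $W,W'$ be $\eta$-ports of size between $\eta|U|$ and $|U|/\eta$, disjoint from $U$ and from each other. Every set of at least $\xi\kappa(W)$ cliques of $G[W]$ has a member that reaches, through $U$, all but fewer than $\xi\kappa(W')$ cliques of $G[W']$. We may require either that these paths miss at most $\eta|U|$ vertices of $U$, or that they have at most $\log^2n$ vertices.
\item[(c)] For some $\ell$ with $\log n\le\ell\le3k\log n$ one can pick $\lfloor(1-\eta)|U|/\ell\rfloor$ $k$-paths with $\ell$ vertices in $G[U]$ so that the offered paths always have at least $\kappa(U)^2/\log n$ different pairs of ends.
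\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} for $k=2$]
We show for every $k$ that some $k$-cycle misses only $O(p^{-k})$ vertices. Let $1/C\ll1/K\ll\eta\ll\nu,1/k$, let $\xi=\xi_0(\nu/4)/3$ and $u=\lceil Kp^{-k}\rceil$. Split $V$ at random into sets $U_0,\dots,U_{t+1}$ of size $u$, sets $W_{-1},\dots,W_t$ of size $\lceil\eta u\rceil$, and a remainder of size $O(u)$. By Chernoff's inequality we may assume that all $U_i$ and $W_i$ are $\nu/2$-good and that the $W_i$ are $1/2$-ports. Call a set of at least $\xi\kappa(W_i)$ cliques of $G[W_i]$ \emph{large}. We use Lemma~\ref{long}(b) with paths that miss at most an $\eta$-fraction of the vertices.

By (a) and (b), some clique $x^0$ in $W_0$ reaches a large set $X_1$ in $W_1$ through $U_1$, while $\bar x^0$ reaches a large set $Y$ in $W_{-1}$ through $U_0$. Indeed, the cliques that fail one given condition do not form a large set.

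Put $U_1'=U_1$ and $U_2'=U_2$. Suppose that $i<t$ and that $x^{i-1}$ reaches a large set $X_i$ in $W_i$ through $U_i'$. For $i\ge2$ let $U_{i+1}'$ consist of $U_{i+1}$ and the at most $3\eta u$ unused vertices of $U_{i-1}'\cup W_{i-1}$. This set is $\nu/4$-good, so some $x^i\in X_i$ reaches a large set $X_{i+1}$ in $W_{i+1}$ through $U_{i+1}'$. We now fix the path from $x^i$ to $x^{i-1}$ and continue.

Finally, some $x^t\in X_t$ reaches $\bar y$ through $U_{t+1}$ for some $y\in Y$. This closes a $k$-cycle. The uncovered vertices lie in the remainder and in a bounded number of sets of size $O(u)$.
\end{proof}

For $k\ge3$ we need containers. A \emph{cover} of a hypergraph $\cH$ is a family $\cG$ of nonempty sets such that every edge of $\cH$ contains a member of $\cG$. We write $w_q(\cG)=\sum_{A\in\cG}q^{|A|}$. Parts (i) and (ii) below are Theorems A and E of~\cite{CS}; the last sentence of (ii) follows from the preceding one by the proposition on decreasing families in Section~2.2 of~\cite{CS}. Part (iii) is due to Campos and Cheng~\cite{CC}, and we quote it from~\cite[Theorem~2.1]{CMMR}.

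\begin{theorem}\label{containers}
Let $\cH$ be a hypergraph on a set $E$ of size $N$.
\begin{itemize}
\item[(i)] Let $\cH$ be $r$-uniform and $q\le1/(8r^2)$. Every independent set $I$ satisfies $S\subseteq I\subseteq D$, where $|S|\le8r^2qN$, the set $D$ depends only on $S$, and $\cH[D]$ has a cover $\cG$ by sets of size at least $2$ with $w_q(\cG)\le qN$.
\item[(ii)] Let $0<\tau\le\delta<1$. Every independent set $I$ satisfies $S\subseteq I\subseteq D$, where $|S|\le\tau N/\delta$, the set $D$ depends only on $S$, and $\cH[D]$ has a cover $\cG_0$ by subsets of $D\setminus S$ of size at least $2$ with the following property. Conditioned on being independent in $\cG_0$, the $\tau$-random subset of $D$ contains each $\cG_0$-independent $F\subseteq D\setminus S$ with probability at least $((1-\delta)\tau)^{|F|}$. The event we condition on has probability at least $(1-\tau)^{\delta N}$.
\item[(iii)] Let $0<q<\delta<1/2$ and $\tau\ge2^{12}\delta^{-1}\log(1/\delta)q\log^2N$. If every cover $\cG$ of $\cH$ has $w_q(\cG)\ge4\delta qN$, then the $\tau$-random subset of $E$ is independent with probability at most $e^{-\delta\tau N}$.
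\end{itemize}
\end{theorem}

\begin{corollary}\label{tool}
Let $0<\delta\le1/12$, let $N$ be large, $\tau\le\delta^2$ and $q=\tau/\log^3N$. Every independent set $I$ of $\cH$ satisfies $S\subseteq I\subseteq D$, where $|S|\le\tau N/\delta$ and $D$ depends only on $S$. Moreover, there are a set $D^*\subseteq D$ with $|D\setminus D^*|\le13\delta N$, a family $\cG$ of sets of size at least $2$ with $w_q(\cG)\le qN$, and a random independent set $\mathsf W$ of $\cH$ with the following property. If $F\subseteq D^*$ contains no member of $\cG$, then $\Pr[F\subseteq\mathsf W]\ge(\tau/2)^{|F|}$. In particular, $F$ is independent.
\end{corollary}

\begin{proof}
Let $\mathsf W$ be the conditioned set from (ii). As $(1-\tau)^{\delta N}>e^{-3\delta\tau N}$, part (iii) gives a cover of $\cG_0$ of weight less than $12\delta qN$. Remove $S$ and the singletons of this cover from $D$, and let $\cG$ consist of the other members of the cover.
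\end{proof}

The next lemma shows that containers inherit the edge distribution of $G$.

\begin{lemma}\label{few}
Let $k\ge3$. For every $\gamma>0$ there is a $\theta>0$ with the following property. For each of at most $\exp(n^{3/2})$ labels $x$ fix a set $E_x$ of $N_x\ge n^{1.9}$ pairs of vertices, and for all $S,S'\subseteq E_x$ fix a graph $D=D(x,S,S')\subseteq E_x$. Then a.a.s.
\[
e_{\Gamma\cap D}(A,B)\le p\,e_D(A,B)+\gamma pN_x
\]
for all $x$, all $A,B\subseteq V$ and all $S,S'\subseteq\Gamma\cap E_x$ with at most $\theta pN_x$ edges each.
\end{lemma}

\begin{proof}
Fix $x,A,B,S,S'$ and apply Chernoff's inequality to the pairs outside $S\cup S'$. The probability that $S\cup S'\subseteq\Gamma$ and the inequality fails is at most $p^{|S\cup S'|}\exp(-c\gamma^2pN_x)$ for an absolute $c>0$. The sum of $p^{|S\cup S'|}$ over all $S,S'$ is at most $\sum_{j\le2\theta pN_x}\binom{N_x}{j}(3p)^j=\exp(O(\theta\log(1/\theta)pN_x))$. As $n^{3/2}=o(pN_x)$, a union bound finishes the proof.
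\end{proof}

Inside containers and reduced graphs we use a standard connecting lemma.

\begin{lemma}\label{connect}
There is an $s=s(k)\ge k$, and for every $\nu>0$ a $c>0$, such that the following holds. Let $H$ be a graph and $R\subseteq V(H)$. Call a vertex \emph{full} if it has at least $(\mu+\nu)|R|$ neighbours in $R$, and suppose that all vertices of $R$ are full. Then for any $k$-tuples $x,y$ of full vertices there are at least $c|R|^s$ sequences $v\in R^s$ such that in the concatenation $xvy$ every term of $v$ is adjacent to all other terms at distance at most $k$.
\end{lemma}

\begin{proof}
Any $k+1$ full vertices have at least $\nu|R|$ common neighbours in $R$. Greedily extend $x$ forwards by $(a_1,\dots,a_{k+1})$ and $y$ backwards by $(a_1',\dots,a_{k+1}')$. Both are copies of $K_{k+1}$, and we turn the first into the second by changing one entry at a time. For $i=1,\dots,k+1$, replace each entry after the $i$-th by a common neighbour of $a_i'$ and the other $k$ entries, and then replace the $i$-th entry by $a_i'$. Writing all these tuples one after another gives a suitable sequence $v$.

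This sequence repeats vertices according to a fixed pattern, and each newly chosen vertex had at least $\nu|R|$ options. By the Cauchy--Schwarz inequality, cloning a vertex of the pattern turns a density $\rho$ of homomorphisms into a density of at least $\rho^2$. Cloning all repeated vertices gives the claim.
\end{proof}

Three more lemmas are needed. Their proofs are deferred to Sections~\ref{sec:short}, \ref{sec:special} and~\ref{sec:avoid}. In the first two, $K_0$ is a constant and
\[
p_0=(K_0/n)^{1/k},\qquad \Gamma_0=G_{n,p_0},\qquad \kappa=n^kp_0^{\binom k2}.
\]
The first lemma covers sets that are too small for Lemma~\ref{long}.

\begin{lemma}\label{short}
Let $k\ge3$. For all $\nu,\eta>0$ there are $0<c<1/10$ and an integer $L=(1+o(1))\log^{0.8}n$ such that for every $K_0\ge2k+1$ a.a.s.\ the following holds. For each $u$ with $n/\log^9n\le u\le n$ there is a nonnegative matrix $\omega_u$, indexed by the cliques of $\Gamma_0$, with row and column sums at most $(n/(cu))^{2L}/\kappa$ and the following property. Let $G\subseteq\Gamma_0$, let $U$ be $\nu$-good with $|U|\ge u$, and let $U_0\subseteq U$ have at most $|U|/(2k)$ vertices. Then one can pick $\lfloor(1-\eta)|U|/L\rfloor$ $k$-paths with $L$ vertices in $G[U]$, with ends outside $U_0$, so that a uniformly random offered path has ends $(x,y)$ with probability at most $\omega_u(x,y)$.
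\end{lemma}

The second lemma is the source of the bound $O(p^{-2})$.

\begin{lemma}\label{special}
Let $k\ge3$. For all $\nu,\eta>0$ there is a $K_1$ such that for $K_0\ge K_1$ and $p_1\ge K_1p_0$ a.a.s.\ the following holds for $\Gamma_0\subseteq\Gamma_1=G_{n,p_1}$. Let $G_1\subseteq\Gamma_1$ and $G_0=G_1\cap\Gamma_0$. Let $Q_1,\dots,Q_9,Z$ be disjoint, where $|Z|\le n/\log^3n$ and each $Q_i$ has size between $\eta n$ and $2\eta n$ and is $\nu$-good for both $G_0$ and $G_1$. Then at least $\kappa^2/\log n$ pairs of cliques of $G_0[\bigcup Q_i]$ are the ends of a $k$-path in $G_1[Z\cup\bigcup Q_i]$ that has at most $2(|Z|+1)\log^2n$ vertices and covers all but $K_1p_1^{-2}$ vertices of $Z$.
\end{lemma}

The third lemma lets a random process avoid forbidden configurations. Consider a finite set of \emph{objects} with positive weights $w(o)$, partitioned into at most $n^2$ \emph{classes}. Put $\sigma=\exp(\log^{0.6}n)$ and $\hat w(\alpha)=\prod_{o\in\alpha}\sigma w(o)$. Given a family $\cA$ of sets of objects, the \emph{load} of a class is the sum of $\hat w(\alpha)$ over all $\alpha\in\cA$ that meet it.

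\begin{lemma}\label{avoid}
Suppose that each member of $\cA$ is nonempty and meets each class at most once, and that all loads are at most $1$. Consider a process that repeatedly selects an object from a class not used before. The class and the distribution may depend on the past, but each object $o$ has probability at most $w(o)/2$. Then one can condition each step on an event of probability $1-o(1)$, aborting the process with total probability $o(1)$, so that the selected objects never contain a member of $\cA$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} for $k\ge3$]
Choose constants
\[
1/C\ll1/K_0\ll\eta_1\ll\delta\ll\eps\ll\eta\ll\nu,1/k .
\]
Let $p_1=\eta_1p$ and obtain $\Gamma_0\subseteq\Gamma_1\subseteq\Gamma$ by random thinning. By Markov's inequality, a.a.s.\ $\Gamma$ is such that the thinned graphs satisfy (R1), (R2) and the conclusions of Lemmas~\ref{long}, \ref{short} and~\ref{special} with probability at least $1/2$. Given $G$, we can thus fix a thinning for which, in addition, $G_i=G\cap\Gamma_i$ has minimum degree at least $(\mu+\nu/2)np_i$ for $i=0,1$.

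\medskip\noindent\emph{The container.}
Let $\cH$ consist of all $F\subseteq\binom V2$ such that $G_1\cup F$ contains a $k$-cycle on at least $n-Cp^{-2}$ vertices, and suppose that $G$ is independent in $\cH$. Apply Corollary~\ref{tool} with $N=\binom n2$ and $\tau=p_0$ to obtain $S,D,D^*,\cG$ and $q=p_0/\log^3N$. The graph $D\supseteq G$ depends only on $S$ and $G_1$. So by Lemma~\ref{few} with $\gamma=\delta$, the set $B$ of vertices of degree less than $(\mu+\nu/2)n$ in $D^*$ has size at most $\sqrt\delta\,n$.

We shall construct a $k$-cycle on at least $n-Cp^{-2}$ vertices inside $G_1\cup F$, where $F\subseteq D^*$ contains no member of $\cG$. This contradicts Corollary~\ref{tool}.

\medskip\noindent\emph{The partition.}
Let $u_i=\lfloor2^{-i}\eps n\rfloor$, and let $I$ and $I'$ be minimal with $u_I\le n/\log^8n$ and $u_{I'}\le n/\log^3n$. Split $V$ at random into
\begin{itemize}
\item sets $U_i$ ($1\le i\le I$) and $U_i'$ ($1\le i\le I'$) of size $u_i$,
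\item corresponding \emph{pools} $R_i$ and $R_i'$ of size $\lfloor\eta u_i\rfloor$,
\item sets $Q_1,\dots,Q_9$ of size $\lfloor\eta\eps n/10\rfloor$, and the rest $U_*$.
\end{itemize}
Then delete $B$ from all parts. We may assume that each part loses at most a $2\sqrt\delta$-fraction of its vertices and is $\nu/3$-good for $G_0$ and $G_1$. We may also assume that each vertex outside $B$ is $D^*$-adjacent to at least a $(\mu+\nu/3)$-fraction of each pool. Every set to which we apply a lemma below differs from a part by at most a $20\eta$-fraction, so these properties persist with $\nu/6$ in place of $\nu/3$.

\medskip\noindent\emph{The construction.}
The cycle consists of \emph{pieces}, which are $k$-paths in $G_1$ with ends outside $B$, and of a \emph{connector} in front of each piece. A connector is a sequence of $s'=2s+2k$ unused vertices of a pool that joins two ends to a $k$-path, where all edges that meet the connector lie in $D^*$. Its middle $2k$ vertices form its \emph{slot}.

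Let $R$ be the unused part of a pool and $v\notin B$. There are $\Omega(|R|^{2k})$ $k$-paths with $2k$ vertices in $D^*[N_{D^*}(v)\cap R]$, since they can be chosen greedily. By Lemma~\ref{connect}, any two ends therefore have $\Omega(|R|^{s'})$ connectors whose slot lies in $N_{D^*}(v)$. Connectors are always chosen uniformly at random.

\begin{enumerate}
\item Pick $b=\lfloor(1-\eta\eps)|U_*|/\ell\rfloor\ge n/(7k\log n)$ \emph{long} pieces in $G_0[U_*]$ by Lemma~\ref{long}(c), each time with a uniformly random pair of ends.
\item For each \emph{level} $i=1,\dots,I$, let $T_i$ be the union of $U_i$ and a set of \emph{carried} vertices. This set is $B$ if $i=1$, and otherwise consists of the unused vertices of $T_{i-1}\cup R_{i-1}$. By Lemma~\ref{short} with $u=u_i/2$, pick $t_i$ random \emph{short} pieces in $G_0[T_i]$ with ends in $U_i$. Here $t_i$ is such that between $2\eta|T_i|$ and $3\eta|T_i|$ vertices remain. Then choose the connectors of this level from $R_i$.
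\item Let $Z$ consist of the unused vertices of $T_I\cup R_I$ and all unused \emph{heavy} vertices, and remove $Z$ from all parts. The heavy vertices are defined below, and there are at most $n^{1-1/(2k)}$ of them. By Lemma~\ref{special}, choose a \emph{special} piece with a uniformly random pair of ends. It has $O(n/\log^6n)$ vertices. Discard the at most $Cp^{-2}$ vertices of $Z$ that it misses.
\item Repeat Step~2 with the sets $U_i'$ and $R_i'$, where at first we carry the unused vertices of $U_*\cup\bigcup Q_j$. Once all connectors are chosen we have a $k$-cycle.
\item At most $n/\log^3n$ vertices are left, none of them heavy or in $B$. Insert each such vertex $v$ into the middle of a uniformly random unused slot that lies in $N_{D^*}(v)$.
\end{enumerate}
By induction, at most $11\eta u_i$ vertices are carried to level $i$.

We next fix the cyclic order of the pieces. With $c$ and $L$ from Lemma~\ref{short}, let
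\[
\Lambda_i=\Big(\frac{2n}{cu_i}\Big)^{2L},\qquad g_i=\Big\lfloor\frac{\log n}{4k\log\Lambda_i}\Big\rfloor,\qquad b_i=\Big\lceil\frac{2u_i}{Lg_i}\Big\rceil .
\]
As $L\le\log\Lambda_i=o(\log n)$, we have $1\le g_i=O(\log^{0.2}n)$. Divide the short pieces of level $i$ into $b_i$ possibly empty groups of size at most $g_i$, and put a long piece after each group. The connectors in front of these $t_i+b_i$ pieces belong to that level.

The total number of groups is $O(\eps\log(1/\eps)n/\log n)$, with an implied constant that does not depend on $\eps$. It is therefore less than $b$. The cycle starts with the surplus long pieces, whose connectors come from $R_1$. It continues with the levels of Step~2, the special piece (with its connector from $R_1'$) and the levels of Step~4. Only an $o(1)$-fraction of each pool is used. All sizes are known in advance up to an error of $O(n/\log^6n)=o(u_{I'})$ caused by Step~3, and exactly before that step. So the numbers $t_i$, and with them the whole order, can be fixed before the process starts.

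\medskip\noindent\emph{Avoiding $\cG$.}
Let $\lambda=\log^9n$. We introduce one class of objects for each piece, each connector and each vertex $v$:
\begin{center}
\begin{tabular}{lll}
class & objects & weight\\\hline
long or special piece & pairs of cliques of $\Gamma_0$ & $(\lambda/\kappa)^2$\\
short piece of level $i$ & pairs $(x,y)$ of cliques of $\Gamma_0$ & $2\omega_{u_i/2}(x,y)$\\
connector & sequences of $s'$ vertices & $(\lambda/n)^{s'}$\\
vertex $v$ & the slots of the cycle & $\lambda/n$
\end{tabular}
\end{center}
Objects of weight zero are omitted. A \emph{position} is a place in the end of a piece, in a connector, or in the middle of a slot. A \emph{placement} of $A\in\cG$ is an injection from the vertices of $A$ to positions that maps every edge to an \emph{admissible} pair. This is a pair at distance at most $k$ along the cycle with at least one member outside the pieces, where the middle of a slot is counted only if the placement uses it. Let $\cA$ consist of all sets of objects, one from each class involved, that put the vertices of some $A\in\cG$ at the positions of some placement. The following estimate is proved in Section~\ref{sec:avoid}.

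\begin{lemma}\label{load}
The class of every piece and of every connector has load at most $n^{-1/(2k)}$.
\end{lemma}

If a member of $\cA$ puts a vertex in the middle of a slot, then it also meets the class of that connector. Hence the loads of the vertex classes add up to at most $n^{1-1/(2k)}$. Call a vertex \emph{heavy} if its class has load greater than $1$. Heavy vertices are never inserted, so we delete their classes and all members of $\cA$ that meet them.

Run the construction with the conditioning from Lemma~\ref{avoid}. For each $v\notin B$, each slot lies in $N_{D^*}(v)$ with probability $\Omega(1)$, given the past. Thus a.a.s.\ every such $v$ has $\Omega(b)$ slots available throughout Step~5; otherwise we stop before that step. All distributions then satisfy the hypothesis of Lemma~\ref{avoid}, so with probability $1-o(1)$ we complete the cycle without selecting a member of $\cA$. Let $F$ be the set of its edges that have an endpoint outside the pieces. Then $F\subseteq D^*$ contains no member of $\cG$, and all other edges of the cycle lie in $G_1$. This is the desired contradiction.
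\end{proof}

\section{Proof of Lemma~\ref{long}}\label{sec:long}

Let $d=\nu/4$. Call a pair $(A,B)$ of disjoint sets \emph{$\eps$-dense} if $e_G(A',B')\ge(1-\eps)dp|A'||B'|$ for all $A'\subseteq A$ and $B'\subseteq B$ of relative size at least $\eps$. Subsets of relative size at least $\eta$ then form an $\eps/\eta$-dense pair.

The following is the minimum degree form of the sparse regularity lemma~\cite{Koh}. One starts from the partition $T_1,T_2,T_3$, discards the clusters that lie in many irregular pairs, and counts edges using (R1), as in~\cite[Corollary~2.6]{NS}.

\begin{lemma}\label{partition}
For all $\eps,\eta,r_0>0$ there is an $r_1$ such that a.a.s.\ the following holds for all $G\subseteq\Gamma$. Let $T_1,T_2,T_3$ be disjoint sets. Let $U$ be a union of some of them that is $\nu$-good, with $|U|\ge p^{-2}$ and $|U|\ge\eta|T_i|$ for all $i$. Then all but $\eps|U|$ vertices of $T_1\cup T_2\cup T_3$ can be divided into at most $r_1$ \emph{clusters} of equal size, each inside some $T_i$, such that $U$ contains $r\ge r_0$ clusters and every cluster forms an $\eps$-dense pair with at least $(\mu+\nu/2)r$ of these.
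\end{lemma}

In the \emph{reduced graph} two clusters are adjacent if they form an $\eps$-dense pair. We take $r_0>2k$ so large that, by Theorem~\ref{kss}, the clusters $V_1,\dots,V_r$ in $U$ can be numbered along a $k$-cycle of the reduced graph.

We also need two inheritance theorems. Part (i) is due to Gerke, Kohayakawa, R\"odl and Steger~\cite{GKRS}, and part (ii) is the two-sided inheritance lemma of Allen, B\"ottcher, H\`an, Kohayakawa and Person~\cite{ABHKP}.

\begin{theorem}\label{inherit}
For every $\eps'>0$ there are $\eps,K>0$ such that the following holds.
\begin{itemize}
\item[(i)] If $(A,B)$ is $\eps$-dense, then uniformly random subsets of $A$ and $B$ of sizes $a,b\ge K/p$ form an $\eps'$-dense pair with probability at least $1-2^{-\min(a,b)}$.
\item[(ii)] A.a.s., for every $G\subseteq\Gamma$ and every $\eps$-dense pair $(A,B)$ with $|A|,|B|\ge Kp^{-2}$, the pair $(N_\Gamma(v)\cap A,N_\Gamma(v)\cap B)$ is $\eps'$-dense for all but at most $Kp^{-2}$ vertices $v$.
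\end{itemize}
\end{theorem}

Let $X\subseteq A_1\times\dots\times A_j$ and $\bb=(b_1,\dots,b_j)$. We say that $X$ is \emph{$\bb$-branching} if there are at least $b_1$ \emph{roots} $v\in A_1$ for which the link $X_v=\{y:(v,y)\in X\}$ is $(b_2,\dots,b_j)$-branching. For $j=0$ this means that $X$ is nonempty. By induction, a $\bb$-branching family has at least $\prod b_i$ members, and any $3$-colouring of it has a $\bb/3$-branching colour class. We write $X^w$ for the set of tuples in $X$ that lie in $N_G(w)$.

\begin{lemma}\label{extend}
For $1\le j\le k$ and $\delta,\gamma>0$ there are $\eps,K>0$ such that a.a.s.\ the following holds for all $G\subseteq\Gamma$ and all sets $A_i,B_i,B$ of size at least $Kp^{-j}$. Let $X\subseteq A_1\times\dots\times A_j$ consist of tuples that span complete graphs in $\Gamma$, and let $X$ be $\bb$-branching with $b_i\ge\delta p^{i-1}|A_i|$.
\begin{itemize}
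\item[(i)] If all pairs $(A_i,B)$ are $\eps$-dense, then $X^w$ is $(dp/2)\bb$-branching for all but $\gamma|B|$ vertices $w\in B$.
\item[(ii)] Let $Y\subseteq B_1\times\dots\times B_j$ satisfy the same assumptions as $X$, and let $(A_i,B_{i'})$ be $\eps$-dense whenever $i+i'\le j+1$. Then there are $x\in X$ and $y\in Y$ with $x_iy_{i'}\in G$ whenever $i+i'\le j+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=1$ both claims follow from the definition of a dense pair. Let $j\ge2$, and let $\eps'$ be small enough for the induction. Call $v$ \emph{typical} if its $\Gamma$-neighbourhood contains between a $p/2$- and a $2p$-fraction of each of our sets, and if these neighbourhoods are $\eps'$-dense for each of our dense pairs. By (R1) and Theorem~\ref{inherit}(ii), all but $O(p^{-2})$ vertices are typical, where the implied constant is small compared with $K$.

(i) Let $R$ be the set of typical roots, so that $|R|\ge0.9b_1$. For $v\in R$ apply induction to $X_v$ inside $N_\Gamma(v)$, with $\delta/2$ and $\gamma'=\gamma d/40$. We find that $(X_v)^w$ is $(dp/2)(b_2,\dots,b_j)$-branching for all but $2\gamma'p|B|$ vertices $w\in N_\Gamma(v)\cap B$. So all but $\gamma|B|/2$ vertices $w$ are exceptional for at most $dp|R|/10$ vertices $v\in R$. All but $\eps|B|$ vertices $w\in B$ have at least $0.9dp|R|$ $G$-neighbours in $R$. For a vertex $w$ with both properties, $X^w$ has at least $0.8dp|R|\ge dpb_1/2$ roots.

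(ii) By (i) there is a typical root $y_1$ of $Y$ such that $X^{y_1}$ is $(dp/2)\bb$-branching. Apply induction inside $N_\Gamma(y_1)$, with $d\delta/4$ in place of $\delta$, to $Y_{y_1}$ and the projection of $X^{y_1}$ to its first $j-1$ coordinates.
\end{proof}

Fix $\beta\le d/6$. A family of cliques of $G$ is \emph{rich on} $(A_1,\dots,A_k)$ if it is $\bb$-branching for $b_i=\beta^ip^{i-1}|A_i|$, and \emph{very rich} if it is $3\bb$-branching. For sufficiently dense pairs of sets whose sizes are large multiples of $p^{-k}$, Lemma~\ref{extend}(i) has two consequences.
\begin{itemize}
\item[(E1)] If $A_1,\dots,A_k$ are pairwise dense, then they carry a very rich family. It is built by adding one coordinate at a time.
\item[(E2)] If $X$ is rich on $(A_1,\dots,A_k)$ and all $(A_i,B)$ are dense, then $X^+=\{(w,x_1,\dots,x_{k-1}):w\in B,\ x\in X^w\}$ is very rich on $(B,A_1,\dots,A_{k-1})$. We call this a \emph{step into $B$}.
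\end{itemize}

\begin{proof}[Proof of Lemma~\ref{long}]
For (a) take $\beta=d/6$. The reduced graph on $U$ contains at least $(r/(k+1))^k$ cliques, and (E1) applies to each of them.

For (b) and (c) choose $1/K\ll1/r_1\ll\eps\ll\eps_1\ll\beta\ll\xi,\eta,\nu,1/k$. Put $m=p^{-k}$ and $\Lambda=|U|/m$. Apply Lemma~\ref{partition} to $U,W,W'$, or only to $U$ in case (c).

\medskip\noindent\emph{Large sets contain rich families.}
We claim that any set $X$ of at least $\xi\kappa(W)$ cliques in $W$ contains a rich family on some $k$-tuple of clusters in $W$; the same then holds for $W'$. Let $W_0\subseteq W$ be a set of size $\lceil\eps|U|\rceil$ that contains all vertices of $W$ outside the clusters. Discard $x\in X$ if for some $j<k$ the vertices $x_1,\dots,x_j$ have more than $(2p)^j|A|$ common $\Gamma$-neighbours in $A$, where $A$ is $W_0$ or a cluster in $W$. If $j$ is minimal, then by (R1) the vertices $x_1,\dots,x_{j-1}$ leave only $O(p^{-1}\log^2n)=o(p^{j-1}|W|)$ options for $x_j$. As $W$ is a port, we discard $o(\kappa(W))$ cliques. At most $\xi\kappa(W)/4$ of the remaining cliques meet $W_0$.

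Hence some product of $k$ clusters, of size $a$ say, contains at least $(\xi/2)a^kp^{\binom k2}$ remaining cliques. In this family each initial segment of length $i-1$ has at most $D_i=(2p)^{i-1}a$ continuations. By induction, such a family has at most $\sum_i(b_i/D_i)\prod_jD_j$ members unless it is $\bb$-branching. Since $\beta\ll\xi$, the claim follows.

\medskip\noindent\emph{Few walks intersect themselves early.}
Let $\ell_0=\log m/(2\log\Lambda)$. A \emph{lasso} is a $k$-path $v_1\dots v_t$ in $\Gamma[U]$ with $2k<t\le\ell_0$, together with edges from $v_1$ to its last $k$ vertices. It has $kt-\binom k2$ edges. For fixed $U$, the expected number of lassos is thus at most
\[
\sum_{t\le\ell_0}\Lambda^tp^{-\binom k2}\le M:=2m^{1/2}p^{-\binom k2}.
\]
We use the deletion method of R\"odl and Ruci\'nski~\cite{RR}. Let $j=\lceil2|U|\log_2n\rceil$. The expected number of sequences of $j$ edge-disjoint lassos is at most $M^j$. So a.a.s., for every $U$, there are fewer than $(2M)^j$ such sequences. Deleting the edges of at most $j$ lassos therefore leaves at most $2M$ lassos.

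We delete these $O(m\log^3n)=o(m^2p)$ edges from $G$; the $\eps$-dense pairs of clusters remain $2\eps$-dense. Call $(v_t,\dots,v_{t-k+1})$ \emph{bad} if $v_1\dots v_t$ is a remaining lasso. As $M=o(m^kp^{\binom k2})$, there are too few bad cliques to form a rich family on sets of size at least $m$.

\medskip\noindent\emph{Layers and tours.}
Let $J=\lceil18k\log\Lambda\rceil$ and $h=\lceil k\log_2n/(Jr)\rceil$. As $m\ge n^{1/3}$, we have $hr\le\ell_0$. Split each $V_i$ at random into $2J+3s$ \emph{layers} of equal size, ignoring a remainder. As $\Lambda\ge K$, the size of a layer is a large multiple of $m$. By Theorem~\ref{inherit}(i) we may assume that layers of adjacent clusters form $\eps_1$-dense pairs with each other, and also with adjacent clusters in the ports.

The first $J$ layers of all clusters form one \emph{team}, and the next $J$ layers form a second team. The other layers are \emph{reserved}; they contain at most $\eta|U|/4$ vertices. The \emph{tour} of a team runs $h$ times through its first layers of $V_1,\dots,V_r$, then $h$ times through its second layers, and so on. It has $Jhr\ge k\log_2n$ steps. In the following claim each layer may be replaced by any subset of relative size at least $\eta/8$.

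\medskip\noindent\textbf{Claim.} \emph{Let $X$ be rich on layers of $V_r,\dots,V_{r-k+1}$ that do not belong to a given team. Then a single $x\in X$ reaches a rich family on the last $k$ sets of the tour of this team, by paths that follow the tour.}

\medskip
We construct rich families $X_i$ and sets $Z_i\subseteq X$, starting with $X_0=Z_0=X$. Each member of $X_i$ comes with a path that starts in $Z_i$ and follows the first $i$ steps of the tour, and for $i\ge1$ no member of $X_i$ is bad.

Take a step from $X_i$ into the next set of the tour. For each member of $X_i^+$ extend the path of one of its predecessors. The new vertex does not already lie on this path. Otherwise it would have occurred in the same layer, $t$ steps earlier, where $2k<r\le t<hr\le\ell_0$, and the predecessor would be bad.

Split $Z_i$ into two halves. Colour a member of $X_i^+$ red if it is bad, and otherwise by the half in which its path starts. By (E2) some colour class is rich, and it is not the red one. Let $X_{i+1}$ be this class and $Z_{i+1}$ the corresponding half. As $|X|\le n^k$, at the end of the tour $Z_i$ has a single element. This proves the claim.

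\medskip\noindent\emph{Proof of (b).}
The given set of cliques contains a rich family on clusters in $W$. By Lemma~\ref{connect}, applied to the reduced graph, we can take $s+k$ steps into distinct reserved layers and arrive at a rich family on layers of $V_r,\dots,V_{r-k+1}$. Now apply the claim to the two teams alternately, always within the vertices not yet used.

Each application selects one member of the current family. This fixes the path up to that member, and the first application fixes the starting clique $x$. The newly fixed vertices lie outside the team that is being toured, so all paths remain self-avoiding. Each tour uses exactly $h$ vertices of every layer of its team. We stop after one tour if we want short paths. Otherwise we stop once at most an $\eta/4$-fraction of each unreserved layer is unused. In both cases $x$ reaches a rich family $X'$ by paths of the required length.

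Let $Y$ be any set of at least $\xi\kappa(W')$ cliques in $W'$. The reverses of its members contain a rich family on clusters $B_1,\dots,B_k$ in $W'$. By Lemma~\ref{connect} we can take $s$ steps from $X'$ into new reserved layers so that Lemma~\ref{extend}(ii) applies to the resulting family and the family on $B_1,\dots,B_k$. Hence $x$ reaches a member of $Y$. So the cliques that $x$ does not reach number fewer than $\xi\kappa(W')$.

\medskip\noindent\emph{Proof of (c).}
Let $\ell=Jhr+k$ and use the two teams alternately. By (E1) there is a very rich family $X$ on the unused parts of $k$ layers of the other team, as in the claim. The members of $X$ that do not reach a rich family cannot form a rich family, so the others do. As all sets involved have size $\Omega(|U|/\log\log n)$, this gives at least $\kappa(U)^2/\log n$ pairs of ends. Each path uses $h$ vertices of each layer of one team, and $k$ further vertices. Since $h\to\infty$, we can continue until fewer than $\eta|U|$ vertices are left.
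\end{proof}

\section{Proof of Lemma~\ref{short}}\label{sec:short}

In this section $p=p_0$ and $\Gamma=\Gamma_0$. Let $d=\nu/4$ and choose
\[
c\ll c_1\ll\theta\ll\delta\ll c_2\ll1/r_1\ll\eps\ll\eta,\nu,1/k .
\]
None of these constants depends on $K_0$. Take $L\equiv k\pmod{r_1!}$. A \emph{segment} is a $k$-path with $L$ vertices. It has $e=kL-\binom{k+1}{2}$ edges, and we put $Z_0=n^Lp^e=\kappa K_0^{L-k}$.

Apply Lemma~\ref{partition} to $U_0$ and $U\setminus U_0$, and number the clusters $V_1,\dots,V_r$ along a $k$-cycle. Fewer than $r/k$ of them lie in $U_0$, so we may assume that $V_1,\dots,V_k$ do not. We use only segments that wind around this cycle from $V_1$ to $V_k$, and call them \emph{canonical}. They use up the clusters at the same rate, up to a factor $1+o(1)$. So the unused parts $V_i'$ have relative size at least $\eta/2$ in every round.

\medskip\noindent\emph{There are many segments.}
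We claim that a.a.s., for all $U$ and $V_i'$ as above, $G$ contains at least $T=(c_1|U|)^Lp^e$ canonical segments on the sets $V_i'$. Let $\cH$ consist of all graphs on $U$ that contain at least $T$ of them, and suppose that $G[U]$ is independent. Apply Corollary~\ref{tool} with $N=\binom{|U|}{2}$ and $\tau=\theta\delta p$. By Lemma~\ref{few}, with $(U,V_1',\dots,V_r')$ as the label, we have $e_{D^*}(A,B)\ge e_G(A,B)/p-30\delta N$ for all $A,B\subseteq U$. So if $V_i$ and $V_j$ are adjacent, then any subsets of $V_i'$ and $V_j'$ of relative size at least $2\eps/\eta$ have density at least $d/2$ in $D^*$.

Embed a segment in $D^*$ vertex by vertex. Choose each vertex so that it is adjacent to at least a $d/2$-fraction of the current candidates for each of the next $k$ vertices. There are always at least $((d/2)^k-2k\eps/\eta)|V_i'|-L$ options, so $D^*$ contains at least $(c_2|U|)^L$ canonical segments.

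Suppose that $A\in\cG$ lies in a segment and spans $v\ge3$ vertices. By~\eqref{edges} and $k\ge3$ we have $|A|\le kv-2k$. Since $|U|q^k$ lies between two fixed powers of $\log n$, the number of segments that contain $A$ is at most
\[
L^v|U|^{L-v}\le n^{o(1)}|U|^Lq^{|A|+2k}.
\]
Summing over $\cG$, at most $n^{o(1)}|U|^Lq^{2k+1}N=n^{-1/k+o(1)}|U|^L$ segments contain a member of $\cG$. As $c_2^L=n^{-o(1)}$, the expected number of canonical segments in $\mathsf W$ is at least $\frac12(c_2|U|)^L(\tau/2)^e\ge T$. But $\mathsf W$ is independent in $\cH$. This contradiction proves the claim.

\medskip\noindent\emph{Their ends are spread out.}
The expected number of ordered pairs of segments in $\Gamma$ that begin with the same clique is at most $Z_0(K_0+2k+1)^{L-k}$. To see this, fix the first segment and add the vertices of the second one by one. A vertex outside the first segment needs $k$ new edges and contributes a factor of at most $np^k=K_0$. A vertex on the first segment contributes at most $Lp\le1$ if it needs a new edge, and otherwise there are at most $2k$ choices for it. By Markov's inequality, a.a.s.\ there are at most $3^LZ_0K_0^{L-k}$ such pairs.

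Let $\Delta=(n/(c_1u))^L$. Call a segment of $\Gamma$ \emph{light} if at most $4\cdot3^L\Delta K_0^{L-k}$ segments have the same first end, and at most that many have the same last end. At most $Z_0/(2\Delta)$ segments are not light, whereas $T\ge Z_0/\Delta$. We offer the light canonical segments on the sets $V_i'$, of which there are at least $Z_0/(2\Delta)$. Let $\omega_u(x,y)$ be $2\Delta/Z_0$ times the number of light segments of $\Gamma$ with ends $(x,y)$. Its row and column sums are at most $8\cdot3^L\Delta^2/\kappa\le(n/(cu))^{2L}/\kappa$.\qed

\section{Proof of Lemma~\ref{special}}\label{sec:special}

In this section $p=p_1$, $\Gamma=\Gamma_1$ and $G=G_1$. For every $\gamma>0$ there is a $K_\gamma$ such that a.a.s.
\begin{equation}\label{mixing}
e_\Gamma(A,B)\le p|A||B|+\gamma p|A|n+K_\gamma n\qquad\text{for all }A,B\subseteq V.
\end{equation}
For $|A|\ge K_\gamma/(2p)$ this follows from Chernoff's inequality and a union bound over $n^{|A|}2^n$ choices. For smaller $A$ it follows from the maximum degree. We first show how to cover a single vertex of $Z$.

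\begin{lemma}\label{gadget}
Let $1/K_1\ll1/K\ll\xi,\eta,\nu$, and let $K_0\ge K_1$ and $p\ge K_1p_0$. A.a.s.\ the following holds. Let $W,W',U,Z$ be disjoint, where $U$ is $\nu/2$-good for $G$, $|U|\ge\eta n/2$ and $|Z|\ge2Kp^{-2}$. Let $X$ and $Y$ be sets of at least $\xi\kappa$ cliques of $G_0[W]$ and $G_0[W']$, obtained by a fixed rule from $G_0$ and at most $n\log^2n$ further bits. Then $G$ contains a $k$-path that begins in $Y$, ends in $X$ and has $2s+2k+1$ other vertices, one in $Z$ and the rest in $U$.
\end{lemma}

\begin{proof}
Choose $1/K_1\ll1/K_2\ll1/K\ll\gamma\ll\xi,\eta,\nu$. Write $N_z=N_G(z)\cap U$. Shrink $Z$ to $\lceil Kp^{-2}\rceil$ vertices $z$ with $\mu p|U|\le|N_z|\le2pn$, and let $Z_v=\{z\in Z:v\in N_z\}$.

Consider all $k$-paths in the complete graph that consist of a clique of $Y$, then $s$ vertices of $U$, a sequence $a_1\dots a_k\,z\,a_{k+1}\dots a_{2k}$ with $z\in Z$ and all $a_i\in N_z$, another $s$ vertices of $U$, and a clique of $X$. From each such path remove the edges at $z$ and the edges inside the two ends. The resulting edge sets form a hypergraph $\cH$ of constant uniformity. It is determined by $G_0$ and $O(p^{-1}n\log n)=o(n^{3/2})$ further bits.

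Suppose that $G$ is independent in $\cH$. Theorem~\ref{containers}(i) with $q=p_0$ gives a container $D\supseteq G$ and a cover $\cG$ of $\cH[D]$. Apply Lemma~\ref{few} with $\gamma^2$ in place of $\gamma$ and $S'=G_0$. It shows that $O(\gamma^2n)$ vertices have fewer than $(\mu+\nu/4)|U|$ $D$-neighbours in $U$. Let $B$ consist of these vertices and of all $v$ with $|Z_v|>2p|Z|$. By (R1), $|B|\le\gamma n$. Every vertex outside $B$ is $D$-adjacent to at least a $(\mu+\nu/8)$-fraction of $R=U\setminus B$.

Let $M=|Z|(pn)^2$, so that $M\ge Kn^2$. We count triples $(z,v,v')$ with $v,v'\in N_z$; until further notice, implied constants depend only on $k$ and $\eta$.
\begin{itemize}
\item By (R1), there are $O(\gamma M)$ triples with $v$ or $v'$ in $B$.
\item By~\eqref{mixing}, the number of triples with $v\notin B$ and $vv'\notin D$ is at most
\[
\sum_{v\in R}e_\Gamma(Z_v,U\setminus N_D(v))\le(1-\mu)p|U|\sum_z|N_z|+O(\gamma M)\le\frac1k\sum_z|N_z|^2+O(\gamma M).
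\]
\item Call $vv'$ \emph{crowded} if $|Z_v\cap Z_{v'}|>K_2$. Each $v\notin B$ lies in at most $2pn|Z_v|/K_2\le\gamma n$ crowded pairs. So by~\eqref{mixing} there are $O(\gamma M)$ triples with a crowded pair.
\end{itemize}
By the first two bounds, for $\Omega(|Z|)$ vertices $z$ the graph $D[N_z\cap R]$ has at least $(1-\frac{2}{2k-1})|N_z|^2/2$ edges. This exceeds the Tur\'an density $1-\frac1{k-1}$ of the $k$-colourable $(k-1)$-path $a_1\dots a_{2k}$. By supersaturation~\cite{ES} there are $\Omega(|Z|(pn)^{2k})$ tuples $(z,a_1,\dots,a_{2k})$ in which the $a_i$ form such a path in $D[N_z\cap R]$. By the third bound, at least half of them contain no crowded pair.

Choose one of the latter uniformly at random. Choose uniformly random members of $X$ and $Y$ that avoid $B$; by (R2), at least half of the members do. Then choose the two connecting sequences uniformly at random in $D[R]$, using Lemma~\ref{connect}. This gives a random edge $F$ of $\cH[D]$.

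From now on implied constants may depend on $K_2$, but not on $K_0$. A given $a_i$ takes a given value with probability $O(1/n)$, as $|Z_v|\le2p|Z|$. Any $j\ge2$ of the $a_i$ take given values with probability $O(K_2/(|Z|(pn)^j))=O(n^{-j}p_0^{2-j})$.

Let $A\in\cG$ span $v\ge3$ vertices, and fix one of the boundedly many ways to place them along the path. Suppose that $j$ of them are among the $a_i$, and that $e_0$ pairs of them lie in a common end. By (R2) this placement has probability $O(n^{-v}p_0^{-e_0-\max(j-2,0)})$. Apply~\eqref{edges} to these vertices, together with $z$ if $j\ge2$. It gives $|A|+e_0+\max(j-2,0)\le k(v-2)+1$. Hence
\[
\Pr[A\subseteq F]=O\big(p_0^{|A|-1}n^{-2}K_0^{-(v-2)}\big)\le p_0^{|A|-1}n^{-2}.
\]
The sum over $\cG$ is at most $w_{p_0}(\cG)/(p_0n^2)\le1/2$. But $F$ always contains a member of $\cG$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{special}]
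Name the nine sets $U$, $U_0$, $W_0'$ and $W_i,U_i,W_i'$ for $i=1,2$. Each name always refers to the unused part of the set. We use only $o(n)$ vertices, so the sets stay $\nu/2$-good, and by (R2) they are ports in $\Gamma_0$.

Let $\xi\ll\eta,\nu$. Call a clique \emph{$i$-expanding} if it reaches at least $\xi\kappa$ cliques of $W_i'$ through $U_i$, by paths in $G_0$ with at most $\log^2n$ vertices. By Lemma~\ref{long}(a) and (b), at least $\xi\kappa$ cliques in $W_i$ are $i$-expanding for $i=1,2$. Moreover, there is a $1$-expanding clique $x^0$ in $W_1$ for which $\bar x^0$ is $0$-expanding.

Start with the path $P=x^0$. Suppose that $P$ begins with an $i$-expanding clique $x$, where $i\in\{1,2\}$, and that at least $2Kp^{-2}$ vertices of $Z$ are unused. Let $X$ be the set of cliques of $W_i'$ that $x$ reaches in this way, and let $Y$ be the set of $(3-i)$-expanding cliques in $W_{3-i}$. Both sets are determined by $G_0$, $x$ and the unused vertices. By Lemma~\ref{gadget} we can extend $P$ through a member of $X$ and a new vertex of $Z$ to a member of $Y$. The sets $U_{3-i}$ and $W_{3-i}'$ are not touched, so $P$ now begins with a $(3-i)$-expanding clique.

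When the process stops, each end of $P$ can be extended to at least $\xi\kappa$ cliques, and the two extensions use disjoint sets. This gives at least $\xi^2\kappa^2\ge\kappa^2/\log n$ pairs of ends. The paths have at most $2(|Z|+1)\log^2n$ vertices.
\end{proof}

\section{Proofs of Lemma~\ref{avoid} and Lemma~\ref{load}}\label{sec:avoid}

\begin{proof}[Proof of Lemma~\ref{avoid}]
Suppose that a nonempty set $\beta$ of objects satisfies $\sum_{\alpha\supsetneq\beta}\hat w(\alpha\setminus\beta)>1$, where $\alpha$ ranges over $\cA$. Then replace all these $\alpha$ by $\beta$. This decreases the total $\hat w$-weight of $\cA$, increases no load, and only strengthens the conclusion. So we may assume that the sum is at most $1$ for every nonempty $\beta$.

In each step call an object \emph{forbidden} if it would complete a member of $\cA$. If the forbidden objects of the current class have total weight more than $\sigma^{-1/4}$, we abort. Otherwise we condition on selecting none of them. Each object $o$ then has probability at most $w(o)$. So the set $M$ of selected objects satisfies $\Pr[\beta\subseteq M]\le w(\beta):=\prod_{o\in\beta}w(o)$ for every $\beta$.

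Fix a class $O$. Its forbidden objects have total weight at most
\[
Y=\sum_{\alpha\in\cA,\ \alpha\cap O\ne\emptyset}w(\alpha\cap O)\,\mathbf 1[\alpha\setminus O\subseteq M].
\]
Let $h=\lceil\sqrt{\log n}\rceil$. For $\alpha_1,\dots,\alpha_h$ in this sum, let $\beta_i$ be the set of objects of $\alpha_i\setminus O$ that occur in an earlier set. Let $\gamma_i=\alpha_i\setminus\beta_i$, which is nonempty. Then
\[
\mathbb E[Y^h]\le\sum_{\alpha_1,\dots,\alpha_h}\ \prod_{i=1}^h\hat w(\gamma_i)\sigma^{-|\gamma_i|}.
\]
Given $\alpha_1,\dots,\alpha_{i-1}$, there are at most $2^{|\gamma_1|+\dots+|\gamma_{i-1}|}$ choices for $\beta_i$. For each of them the sum of $\hat w(\gamma_i)$ over all $\alpha_i$ is at most $1$; for $\beta_i=\emptyset$ this is the bound on the load. Sum over $\alpha_h,\dots,\alpha_1$ in turn. Each $\gamma_i$ picks up a factor of at most $2^{h|\gamma_i|}$, so $\mathbb E[Y^h]\le(2^h/\sigma)^h$. Hence $\Pr[Y>\sigma^{-1/4}]\le(2^h\sigma^{-3/4})^h\le n^{-3}$, and a union bound over the classes finishes the proof.
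\end{proof}

\begin{proof}[Proof of Lemma~\ref{load}]
Write $p=p_0$, and recall that $1/n\le p^k/2$. A \emph{block} is the part of the cycle between two consecutive pieces that are long or special, including the two ends that bound it. It has $O(\log^{0.2}n)$ positions. It splits into disjoint \emph{windows}, each of which consists of a connector, the middle of its slot, and the two ends that the connector joins. Every admissible pair lies in a window. We split the weight of a long or special piece evenly between its two ends. An end of such a piece that lies in a block not involved contributes a factor $n^{o(1)}$.

Fix $A\in\cG$ with $v$ vertices. We may assume that $A$ has maximum degree at most $2k$, as otherwise it has no placement. Let $J$ be a nonempty graph of admissible pairs in one block, without isolated vertices. Let $\Sigma(J)$ be the total $\hat w$-weight of the choices of objects for the classes involved in $J$ that map $J$ injectively to a subgraph of $A$. With $\rho=n^{1/(4k)+o(1)}$ we claim that
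\begin{equation}\label{claims}
\Sigma(J)\le\rho\,v\,p^{|J|+2k-1},\qquad\text{and}\qquad\Sigma(J)\le\rho\,p^{|J|+2k}\quad\text{if }J\cong A.
\end{equation}

\medskip\noindent\emph{Exposing a block.}
For a short piece of level $i$ we have $\omega_{u_i/2}\le(\Lambda_i/\kappa)Q$ for a doubly stochastic matrix $Q$. The product of the $\Lambda_i$ over the block is at most $n^{1/(4k)}$, by the choice of $g_i$. All factors $\sigma$, $\lambda$ and $O(1)$ in the block multiply to $n^{o(1)}$. Up to a factor $\rho$ we may therefore give weight $1/n$ to each vertex of a connector or the middle of a slot, weight $Q(x,y)/\kappa$ to each short piece, and weight $1/\kappa$ to each of the two outer ends. By (R2) every class then has total weight $1+o(1)$, so we may include the classes not involved in $J$.

Start in any window and expose the block outwards, reading the first window from left to right. In the first window both ends have weight $1/\kappa$. In every other window the near end is drawn from $Q$, given the other end of its piece, and the far end has weight $1/\kappa$. By (R2), up to a constant factor we may expose a clique of weight $1/\kappa$ one vertex at a time, in any order, where the $i$-th vertex takes any given value with probability at most $2/(np^{i-1})\le p^{k-i+1}$. A vertex of a connector, or an inserted vertex, takes any given value with probability at most $p^k$.

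Call a vertex of $J$ \emph{attached} if it has a $J$-neighbour that comes earlier in the direction of exposure. Such a vertex does not lie in a near end, or in the left end of the first window. In each far end we expose the attached vertices first. The $i$-th of them has at most $k-i+1$ earlier neighbours, and any other vertex has at most $k$. Given the past, an attached vertex has at most $2k$ permitted values. So an attached vertex with $j$ earlier neighbours contributes a factor $O(p^j)$. Together these factors give $p^{|J|}$.

For the first bound in~\eqref{claims}, start in the leftmost window that meets $J$. Let $z$ be the first attached vertex and $j\ge1$ the number of its earlier neighbours, none of which is attached. There are $O(v)$ choices for the images of these $j+1$ vertices. Fix one, and expose those that lie in the left end first. The $j$ neighbours contribute at most $p^{k+j-1}$, and $z$ contributes $p^k$ instead of $p^j$. We gain a factor $p^{2k-1}$, as claimed.

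For the second bound, fix one of the $n^{o(1)}$ isomorphisms from $J$ to $A$. Suppose first that some window contains $j\ge2$ edges of $J$, and start there. Let these edges span $v'$ vertices, with $e_0$ pairs lying in a common end. These vertices contribute at most $p^{kv'-e_0}$, which is at most $p^{j+2k}$ by~\eqref{edges} and $k\ge3$. Otherwise, as $|A|\ge2$, there are two windows with exactly one edge each. Starting in one of them gains $p^{2k-1}$, and the other gains $p^{k-1}$. This proves~\eqref{claims}.

\medskip\noindent\emph{Summing over blocks.}
A block contains $n^{o(1)}$ graphs $J$, and $(16p/q)^{|J|}=n^{o(1)}$ for each of them. So in each block
\[
\sum_J(q/16)^{-|J|}\,\Sigma(J)\le\Sigma_1:=\rho\,v\,p^{2k-1},
\]
and $n\Sigma_1\le vp$ because $k\ge3$. A given piece or connector meets at most two blocks. A placement that involves it either lies entirely in one of these, or uses one of them and $g\ge1$ further blocks, which can be chosen in at most $n^g/g!$ ways. The members of $\cA$ that arise from $A$ and meet the given class thus have total weight at most
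\[
2\Big(\frac q{16}\Big)^{|A|}\Big(\rho p^{2k}+\Sigma_1\sum_{g\ge1}\frac{(vp)^g}{g!}\Big)\le2\Big(\frac q{16}\Big)^{|A|}\rho p^{2k}\big(1+v^2e^{vp}\big)\le2\rho\,p^{2k}q^{|A|},
\]
where we used $v\le2|A|$. Since $w_q(\cG)\le pn^2$, the load is at most $2\rho\,p^{2k+1}n^2=n^{-3/(4k)+o(1)}\le n^{-1/(2k)}$.
\end{proof}

\end{document}
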